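\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cE{\mathcal E}
\def\cB{\mathcal B}
\def\cS{\mathcal S}
\def\sX{\mathsf X}
\def\eps{\varepsilon}

\title{Dimension-free Schauder theorems for generalized Mehler operators with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lunardi and R\"ockner proved Schauder estimates along a subspace $H$ for generators $L$ of generalized Mehler semigroups. For a Hilbert space $H$, we show that their hypotheses give Hilbert--Schmidt bounds on the second derivatives. If $L$ has order two, we prove the same estimates for $L+\frac12\mathrm{Tr}(aD^2)+\langle b,D\rangle$, where $a$ and $b$ are bounded and H\"older continuous along $H$, and $a$ is Hilbert--Schmidt valued and satisfies an ellipticity condition. There is no smallness or trace class assumption. The constants depend neither on the dimension nor on the sup norms of the coefficients. The Hilbert--Schmidt norm of $a$ cannot be replaced by a Schatten $p$-norm with $p>2$.
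\end{abstract}
\maketitle

\section{Introduction}

We study maximal H\"older regularity for the equations
\begin{equation}\label{eqs}
\lambda u-Lu-\cB u=f,\qquad\qquad v_t=Lv+\cB v+g,\quad v(0)=f,
\end{equation}
on a separable real Banach space $X$, where $\cB$ is a second order operator with variable coefficients. The operator $L$ is defined by $R(\lambda,L)=\int_0^\infty e^{-\lambda t}P_t\,dt$, where
\[
P_tf(x)=\int_Xf(T_tx+y)\,\mu_t(dy),\qquad \mu_{t+s}=(\mu_t\circ T_s^{-1})*\mu_s,\quad\mu_0=\delta_0,
\]
is a generalized Mehler semigroup. Here $T_t$ is a strongly continuous semigroup on $X$, and $\mu_t$ is a weakly continuous family of probability measures.

The case $\cB=0$ is the subject of \cite{LR}. Lunardi and R\"ockner take a $T_t$-invariant Banach space $H\subset X$ and assume that $\mu_t$ has a Fomin derivative $\beta_{t,h}$ along $T_th$ for every $h\in H$, with
\begin{equation}\label{LRhyp}
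\|T_th\|_H\le Ce^{\omega t}\|h\|_H,\qquad \|\beta_{t,h}\|_{L^1(\mu_t)}\le Ce^{\omega t}t^{-\theta}\|h\|_H,\qquad t>0.
\end{equation}
They prove that solutions gain $1/\theta$ derivatives along $H$, measured in operator norms. As further steps they propose adding a nonlinear drift and then perturbing the principal part, as one does in passing from the Laplacian to strictly elliptic operators. We carry out both steps for $\theta=1/2$, with
\[
\cB u=\tfrac12\mathrm{Tr}\,(a\,D^2u)+\langle b,Du\rangle ,
\]
where $D$ is the derivative along $H$. Throughout, we assume \eqref{LRhyp} and that $H$ is a Hilbert space. Our results are the following.

\medskip
(i) Necessarily $\theta\ge1/2$. Whenever $\alpha+1/\theta>2$, the Schauder estimates of \cite{LR} for $\alpha$-H\"older right-hand sides hold with the second derivatives in Hilbert--Schmidt norm (Proposition \ref{gauss}, Theorem \ref{HS}).

(ii) Let $\theta=1/2$. Then $L$ contains a Gaussian part with some ellipticity constant $\kappa>0$ along $H$. Let $a$ and $b$ be bounded and $\alpha$-H\"older along $H$, with values in the symmetric Hilbert--Schmidt operators and in $H$ respectively. Assume $\kappa I+a\ge\nu I$ for some $\nu>0$, which holds for every $a\ge0$. Then both equations \eqref{eqs} are uniquely solvable, and
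\[
\|u\|_{2+\alpha}\le C(1+\lambda^{-1})\|f\|_\alpha,\qquad
\sup_{t\le T}\|v(t)\|_{2+\alpha}\le C\Big(\|f\|_{2+\alpha}+\sup_{t\le T}\|g(t)\|_\alpha\Big),
\]
again with Hilbert--Schmidt norms. The constant depends only on $\alpha$, $\nu$, $T$, $\sup_{t\le1}\|T_t\|_{\mathcal L(H)}$ and the H\"older seminorms of $a$ and $b$. This is the main result (Theorems \ref{par} and \ref{ell}).

(iii) If $a$ is measured in a Schatten $p$-norm with $p>2$, there is no dimension-free estimate, even for small smooth perturbations of the Laplacian (Proposition \ref{sharp}).

\medskip
We also obtain Zygmund a priori estimates, and Schauder estimates for the fractional powers of $-(L+\cB)$, which have any order in $(0,2)$. We do not treat non-Hilbertian $H$, nor other perturbations of operators with $\theta>1/2$.

The closest earlier results with variable second order coefficients are due to Cannarsa and Da Prato \cite{CDP} for the Gross Laplacian and to Zambotti \cite{Z} for Ornstein--Uhlenbeck operators. They concern trace class perturbations that are H\"older continuous in the norm of $X$. Other structural conditions on the matrix $(a_{ij})$ are used in \cite{ABP,ABGP}. Hilbert--Schmidt estimates were proved for particular Gaussian semigroups by Priola and Zambotti \cite{PZ} and by Da Prato \cite{DP}. After \cite{LR}, Schauder theorems were obtained for nonautonomous Ornstein--Uhlenbeck operators \cite{CL,DF} and for nonlinear drifts \cite{BF1,BF2}, always with diffusion independent of $x$. Han \cite{Han} has recently proved weak uniqueness for the stochastic heat equation with a H\"older noise coefficient. His coefficients are multiplication operators, so neither result contains the other. In $\R^N$, dimension-free estimates are known for the gradient \cite{PW} and, when the diffusion depends only on time, in Schauder norms \cite{KP}. To our knowledge (ii) is new even for $X=H=\R^N$.

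The classical method of freezing the coefficients is not available here. If $\dim H=\infty$, the process leaves every $H$-ball instantly, so $a$ need not be nearly constant along its paths on any time scale. We therefore compare $a$ with a \emph{Lipschitz} map instead of a constant, using a Borel form of Kirszbraun approximation. For Lipschitz coefficients, a coupling of F.-Y.~Wang \cite{W} gives a scalar gradient estimate, and the little Grothendieck theorem turns it into a Hilbert--Schmidt estimate. Finite differences, in the spirit of Brandt \cite{Br}, then give the H\"older bound. Lipschitz approximation and coupling were combined earlier, in uniqueness proofs, by Kulik and Scheutzow \cite{KS} and by Han.

Section \ref{s2} contains notation and two lemmas. The regularity theorems are proved in Section \ref{s3}. Sections \ref{s4} and \ref{s5} give examples in finite and infinite dimension.

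\section{Notation and preliminaries}\label{s2}

Let $H\neq\{0\}$ be a Hilbert space continuously embedded in $X$; it is then separable. We write $|\cdot|$ for the norm of any Hilbert space. In particular, \emph{operators and tensors carry the Hilbert--Schmidt norm} unless otherwise stated. The space of symmetric Hilbert--Schmidt operators on $H$ is $\cS$, and $A:B=\mathrm{Tr}(AB)$.

Let $\Phi$ map $X$ into a separable Hilbert space $E$. For $h\in H$ and $0<\gamma\le1$, set
\[
\delta_h\Phi=\Phi(\cdot+h)-\Phi,\qquad[\Phi]_\gamma=\sup_{h\ne0}|h|^{-\gamma}\|\delta_h\Phi\|_\infty .
\]
We denote by $D^n\Phi(x)$ the $n$-th Fr\'echet derivative at $0$ of $H\ni h\mapsto\Phi(x+h)$.

Fix $\alpha\in(0,1)$. The space $\cE^\alpha(E)$ consists of the Borel maps with $\|\Phi\|_\alpha:=\|\Phi\|_\infty+[\Phi]_\alpha<\infty$, and $\cE^\alpha=\cE^\alpha(\R)$. The space $\cE^{2+\alpha}$ consists of the real Borel functions that are twice differentiable along $H$, with $D^2u\in\cS$ and
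\[
\|u\|_{2+\alpha}:=\|u\|_\infty+\|u\|_*+[D^2u]_\alpha<\infty,\qquad \|u\|_*:=\|Du\|_\infty+\|D^2u\|_\infty .
\]
The spaces $\cE^\alpha_T(E)$ and $\cE_T^{2+\alpha}$ consist of the Borel maps on $[0,T]\times X$ for which the supremum over $t$ of the corresponding norm is finite. This supremum is denoted by $\|\cdot\|_{\alpha,T}$ or $\|\cdot\|_{2+\alpha,T}$.

The H\"older and Zygmund spaces $C_H^\gamma(X)$, $C^{0,\gamma}_H([0,T]\times X)$ and $Z_H^k(X)$ are those of \cite{LR}. They use operator norms, and they require the function and its directional derivatives to be continuous on $X$, or on $[0,T]\times X$.

Restricting to lines gives the interpolation inequalities
\begin{equation}\label{interp}
\|u\|_\alpha\le C\|u\|_\infty^{\frac2{2+\alpha}}\|u\|_{2+\alpha}^{\frac\alpha{2+\alpha}},\qquad
\|Du\|_\infty\le C\|u\|_\infty^{\frac{1+\alpha}{2+\alpha}}\|u\|_{2+\alpha}^{\frac1{2+\alpha}},
\end{equation}
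with $C=C(\alpha)$. For $\Phi\in\cE^\alpha(E)$ and $u\in\cE^{2+\alpha}$, the identity $2\delta_h=\delta_{2h}-\delta_h^2$ and the fundamental theorem of calculus give
\begin{equation}\label{diff}
(2-2^\alpha)[\Phi]_\alpha\le\sup_{h\neq0}|h|^{-\alpha}\|\delta_h^2\Phi\|_\infty,\qquad
\|\delta_h^2Du\|_\infty\le|h|^{1+\alpha}[D^2u]_\alpha .
\end{equation}

The first lemma is the little Grothendieck theorem \cite{Pi}. We recall its proof.

\begin{Lemma}\label{groth}
Let $\Gamma$ be a linear map from the bounded Borel functions on $X$ to a Hilbert space, with $|\Gamma\varphi|\le B\|\varphi\|_\infty$. Then, for every finite family $(\varphi_k)$,
\[
\sum_k|\Gamma\varphi_k|^2\le\frac\pi2B^2\,\Big\|\sum_k\varphi_k^2\Big\|_\infty .
\]
\end{Lemma}
\begin{proof}
By uniform approximation we may assume that $\varphi_k=\sum_jc_{kj}1_{A_j}$ for a finite partition $(A_j)$, with $\sum_kc_{kj}^2\le1$. Put $y_j=\Gamma1_{A_j}$, so that $\sum_j|\langle y_j,m\rangle|\le B|m|$ for all $m$. If the $\gamma_k$ are independent standard Gaussian variables and $\sum_k|m_k|^2\le1$, then
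\[
\sum_k\langle\Gamma\varphi_k,m_k\rangle\le\sum_j\Big(\sum_k\langle y_j,m_k\rangle^2\Big)^{1/2}
=\sqrt{\tfrac\pi2}\;\E\sum_j\Big|\Big\langle y_j,\sum_k\gamma_km_k\Big\rangle\Big|\le\sqrt{\tfrac\pi2}\,B.\qedhere
\]
\end{proof}

On a single coset $x+H$, an approximation like the next one follows from Kirszbraun's theorem; see \cite{BL}, and \cite{ALM} for an explicit extension formula. We need a Borel construction that works on all cosets at once and preserves ellipticity.

\begin{Lemma}\label{lip}
Let $\Phi\in\cE_T^\alpha(E)$ satisfy $[\Phi(t)]_\alpha\le K$ for all $t$, and let $r>0$. There is a Borel map $\Psi$, with values in the closed convex hull of the range of $\Phi$, such that
\[
\|\Psi-\Phi\|_\infty\le Kr^\alpha,\qquad[\Psi(t)]_1\le Kr^{\alpha-1}\quad\text{for all }t .
\]
\end{Lemma}
\begin{proof}
We omit $t$ and normalize $\Phi$ so that $Kr^{\alpha-1}=1$. Then $|\delta_h\Phi|^2\le r^2+|h|^2$. For a finitely supported probability $\pi$ on $H$, let $m(\pi)=(\bar h,\bar\Phi)=\int(h,\Phi(x+h))\,\pi(dh)$ and
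\[
J_x(\pi)=\int\big(|h|^2-|\Phi(x+h)|^2\big)\pi(dh)+|m(\pi)|^2,\qquad j(x)=\inf_\pi J_x(\pi).
\]
Variance is invariant under translations, so $J_x(\pi)\ge-r^2+|\bar\Phi-\Phi(x)|^2$. Also $J_x(\delta_0)=0$. Moreover
\[
J_x\big((1-s)\pi'+s\pi\big)=(1-s)J_x(\pi')+sJ_x(\pi)-s(1-s)|m(\pi)-m(\pi')|^2 .
\]
Taking $s=1/2$ shows that $m(\pi_n)$ has the same limit $(p(x),\Psi(x))$ along all minimizing sequences. The preceding bounds give $|\Psi(x)-\Phi(x)|\le r$. Taking $\pi'=\pi_n$, and letting $n\to\infty$ and then $s\to0$, we obtain
\begin{equation}\label{strong}
J_x(\pi)\ge j(x)+|m(\pi)-(p(x),\Psi(x))|^2 .
\end{equation}

Let $k\in H$, and let $\pi^k$ be the image of $\pi$ under $h\mapsto h-k$. Then $J_{x+k}(\pi^k)=J_x(\pi)-4\langle\bar h,k\rangle+2|k|^2$. Put $q=p(x+k)+k$ and $d^2=|q-p(x)|^2+|\delta_k\Psi(x)|^2$. Apply \eqref{strong} at each of the points $x$ and $x+k$ to a minimizing sequence for the other. This gives
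\[
j(x+k)+4\langle q,k\rangle-2|k|^2\ge j(x)+d^2,\qquad
j(x)-4\langle p(x),k\rangle+2|k|^2\ge j(x+k)+d^2 .
\]
Adding, we get $|\delta_k\Psi(x)|^2\le2|q-p(x)||k|-|q-p(x)|^2\le|k|^2$.

Finally, $\Phi$ is continuous along $H$, so the infimum may be taken over a fixed countable list of measures. Choosing the first $1/n$-optimal measure in the list exhibits $\Psi$ as a pointwise limit of Borel functions of $(t,x)$.
\end{proof}

\section{Schauder and Zygmund regularity}\label{s3}

\begin{Hypothesis}\label{H1}
$T_t(H)\subset H$, each $\mu_t$ with $t>0$ is Fomin differentiable along $T_t(H)$, and \eqref{LRhyp} holds for some $\theta>0$.
\end{Hypothesis}

This is assumed from now on. Put $M=\sup_{t\le1}\|T_t\|_{\mathcal L(H)}$. The restriction of $T_t$ to $H$ is weakly continuous, hence strongly continuous, and so is its adjoint $T_t^*$ on $H$. For $\xi\in X^*$ define $k_t(\xi)\in H$ by $\langle k_t(\xi),h\rangle=\xi(T_th)$. It is continuous in $t$, because $k_t(\xi)=T_t^*k_0(\xi)$.

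\subsection{Properties of $P_t$ and estimates}

\begin{Proposition}\label{smooth}
For $n\ge1$, $0<t\le T$ and bounded Borel $\varphi$,
\[
\|D^nP_t\varphi\|_\infty\le Ct^{-n\theta}\|\varphi\|_\infty,\qquad\|D^nP_t\varphi\|_\infty\le Ct^{-(n-\alpha)\theta}[\varphi]_\alpha ,
\]
with $C$ independent of $t$ and $\varphi$.
\end{Proposition}
\begin{proof}
By \cite[Prop.~3.3(i)]{LR}, $P_t\varphi$ has the Gateaux derivative
\begin{equation}\label{fomin}
\langle DP_t\varphi(x),h\rangle=-\int_X\varphi(T_tx+y)\beta_{t,h}(y)\,\mu_t(dy).
\end{equation}
This gives the first estimate for $n=1$. The second follows from it, from $[P_t\varphi]_1\le C[\varphi]_1$, and from Lemma \ref{lip} with $r=t^\theta$.

Lemma \ref{groth}, applied to $\varphi\mapsto DP_t\varphi(x)$, gives $\|DP_t\Phi\|_\infty\le Ct^{-\theta}\|\Phi\|_\infty$ for Hilbert space valued $\Phi$, derivatives being taken componentwise. Now use $D^nP_{t+s}\varphi=(T_s^*)^{\otimes n}P_sD^nP_t\varphi$ and induction on $n$. Every derivative is Lipschitz along $H$, so all of them are Fr\'echet derivatives.
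\end{proof}

We call $\kappa>0$ \emph{admissible} if for every $t$ there are probability measures $\mathcal N_t$ and $\tilde\mu_t$ on $X$ with
\[
\mu_t=\mathcal N_t*\tilde\mu_t,\qquad\widehat{\mathcal N}_t(\xi)=\exp\Big(-\frac\kappa2\int_0^t|k_s(\xi)|^2ds\Big).
\]
Fourier transforms then show that $\tilde\mu_t$ obeys the same convolution law as $\mu_t$. By Anderson's inequality, $(\mathcal N_t)_{t\le T}$ is tight, and hence so is $(\tilde\mu_t)_{t\le T}$. Both families have Fourier transforms continuous in $t$, so they are weakly continuous.

\begin{Proposition}\label{gauss}
We have $\theta\ge1/2$. If $\theta=1/2$, there is an admissible $\kappa$.
\end{Proposition}
\begin{proof}
The measure $\mu_t$ is the convolution of the measures $\mu_{t/n}\circ T_{jt/n}^{-1}$, $0\le j<n$, which form an infinitesimal array. So $\mu_t$ is infinitely divisible (compare \cite{SS}), and it is the convolution of a centered Gaussian measure with a shifted generalized Poisson measure \cite[Ch.~3, \S6]{AG}. Let $q_t$ be the covariance form of the Gaussian factor, and let $\psi_t=-\log|\hat\mu_t|$. Then
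\[
q_t(\xi)=2\lim_{\lambda\to\infty}\lambda^{-2}\psi_t(\lambda\xi),\qquad\psi_{s+t}(\xi)=\psi_s(\xi)+\psi_t(\xi\circ T_s),
\]
so $q_t$ satisfies the same additivity relation.

Testing the Fomin derivative with $e^{i\xi}$ gives $|k_\tau(\xi)|\,|\hat\mu_\tau(\xi)|\le C_*\tau^{-\theta}$ for $\tau\le1$ and some $C_*$. Suppose that $|k_s(\xi)|\ge c>0$ on $[s_0,s_0+l]$. Divide this interval into $n$ pieces of length $\tau=l/n\le1$, and take $\lambda=eC_*/(c\tau^\theta)$. Each piece $[s,s+\tau]$ contributes $\psi_\tau(\lambda\xi\circ T_s)\ge1$. Hence
\[
\lambda^{-2}\psi_l(\lambda\xi\circ T_{s_0})\ge n\lambda^{-2}=(eC_*)^{-2}\,lc^2\,\tau^{2\theta-1}.
\]
Such intervals exist because $H\ne\{0\}$. Letting $n\to\infty$ therefore excludes $\theta<1/2$.

For $\theta=1/2$ we get $q_l(\xi\circ T_{s_0})\ge\kappa lc^2$, with $\kappa=2(eC_*)^{-2}$. Lower Riemann sums then give $q_t(\xi)\ge\kappa\int_0^t|k_s(\xi)|^2ds$. A nonnegative quadratic form dominated by a Gaussian covariance is itself a Gaussian covariance \cite[\S3.3]{Bo}. Applying this to the right-hand side and to the difference of the two sides, we obtain the factorization.
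\end{proof}

Set $\mathcal RG(t)=\int_0^tP_sG(t-s)\,ds$.

\begin{Theorem}\label{HS}
Suppose that $\gamma:=\alpha+1/\theta-2>0$. Then $\gamma<1$, and the following operators are bounded:
\[
R(\lambda,L):\cE^\alpha\to\cE^{2+\gamma}\ \ (\lambda>0),\qquad\mathcal R:\cE_T^\alpha\to\cE_T^{2+\gamma},\qquad f\mapsto P_\cdot f:\cE^{2+\gamma}\to\cE_T^{2+\gamma}.
\]
\end{Theorem}
\begin{proof}
Proposition \ref{gauss} gives $\gamma<1$, so $(2-\alpha)\theta<1<(3-\alpha)\theta$. By Proposition \ref{smooth} we may differentiate $\mathcal RG$ twice under the integral. Splitting the integral at $s=|h|^{1/\theta}$, as in \cite{LR}, we get
\[
\|\delta_hD^2\mathcal RG(t)\|_\infty\le C\|G\|_{\alpha,T}\int_0^\infty\min\big\{s^{-(2-\alpha)\theta},|h|s^{-(3-\alpha)\theta}\big\}ds=C'|h|^\gamma\|G\|_{\alpha,T}.
\]
The resolvent is treated in the same way, using $\|D^nP_sf\|_\infty\le C\|f\|_\infty$ for $s\ge1$. The last assertion follows from $D^nP_tf=(T_t^*)^{\otimes n}P_tD^nf$.
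\end{proof}

\subsection{Operators with Lipschitz coefficients}

For $c=(a,b)$ write $\cB[c]u=\frac12a:D^2u+\langle b,Du\rangle$. Since $[Du]_\alpha\le2\|u\|_*$, we have
\begin{equation}\label{prod}
[\cB[c]u]_\alpha\le\|c\|_\infty[D^2u]_\alpha+(2\|c\|_\infty+[c]_\alpha)\|u\|_* .
\end{equation}

\begin{Hypothesis}\label{H2}
$\theta=1/2$, $\kappa$ is admissible, and $0<\nu\le\kappa$. The coefficient $c=(a,b)\in\cE_T^\alpha(\cS\times H)$ satisfies $\kappa I+a\ge\nu I$ and $[c(t)]_\alpha\le K$ for all $t$.
\end{Hypothesis}

A \emph{$c$-solution on $[s,t]$ with source $G$} is a function $v$ such that
\begin{equation}\label{mild}
v(r)=P_{r-s}v(s)+\int_s^rP_{r-q}\big(\cB[c(q)]v(q)+G(q)\big)dq,\qquad s\le r\le t,
\end{equation}
where $v$ and $G$ belong to the spaces $\cE^{2+\alpha}_T$ and $\cE^\alpha_T$ taken over $[s,t]$. We call $c$ \emph{solvable} if every $G\in\cE_T^\alpha$ is the source of a $c$-solution on $[0,T]$ with $v(0)=0$.

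Solutions restrict to subintervals. If $\chi\in C^1([s,t])$, Fubini's theorem shows that $\chi v$ has source $\chi G+\chi'v$. For $z\in H$ put $\Phi^z(r,x)=\Phi(r,x+T_{t-r}z)$. Since $(P_q\varphi)(\cdot+h)=P_q(\varphi(\cdot+T_qh))$,
\begin{equation}\label{shift}
v^z\text{ is a $c$-solution with source }G^z+\cB[c^z-c]v^z .
\end{equation}

In the rest of this subsection we assume Hypothesis \ref{H2} and $[c(t)]_1\le\Lambda$ for all $t$. From now on, \emph{$C_0$ denotes constants that depend only on $\alpha,\nu,M$}. The number $\tau_0\in(0,1]$ is small, and depends only on these and on $\Lambda$.

\begin{Proposition}\label{U}
There are linear operators $U(t,s)$, given at each point by integration against a probability measure, with the following properties.
\begin{itemize}
\item[(i)] Every $c$-solution on $[s,t]$ with source $G$ satisfies
\[
v(t)=U(t,s)v(s)+\int_s^tU(t,r)G(r)\,dr .
\]
\item[(ii)] Let $0<\tau=t-s\le\tau_0$ and $U=U(t,s)$. For bounded Borel $\varphi$ and $\gamma\in\{\alpha,1\}$,
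\[
[U\varphi]_\gamma\le C_0[\varphi]_\gamma,\qquad[U\varphi]_1\le C_0\tau^{-1/2}\|\varphi\|_\infty,\qquad[U\varphi]_1\le C_0\tau^{(\alpha-1)/2}[\varphi]_\alpha .
\]
\item[(iii)] If moreover $D\varphi\in\cE^\alpha(H)$, then
$\limsup_{h\to0}|\delta_hU\varphi(x)|/|h|\le C_0\big(U|D\varphi|^2(x)\big)^{1/2}$.
\end{itemize}
\end{Proposition}
\begin{proof}
\emph{Construction.} Let $W$ be a cylindrical Wiener process on $H$. Let $\tilde Z$ be an independent $X$-valued process with $\tilde Z_0=0$, whose increments $\tilde Z_r-T_{r-q}\tilde Z_q$ have law $\tilde\mu_{r-q}$ and are independent of the past up to time $q$. Let $(\mathcal F_r)$ be the filtration of $(W,\tilde Z)$. Put
\[
Z_r=\tilde Z_r+\sqrt\kappa\int_0^rT_{r-q}\,dW_q .
\]
The integral exists in $X$ because $\mathcal N_r$ is a measure on $X$ \cite{BvN}. The increment $Z_r-T_{r-q}Z_q$ has law $\mu_{r-q}$ and is independent of $\mathcal F_q$. These processes are stochastically continuous, and we take predictable versions. Stochastic integrals may also be taken in the larger filtration $\mathcal G_r=\mathcal F_r\vee\sigma(\tilde Z)$.

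Fix $t$, and put $\sigma_r=(\kappa I+a(t-r))^{1/2}$ and $b_r=b(t-r)$. For $A,B\ge\nu I$ we have $|A^{1/2}-B^{1/2}|\le|A-B|/(2\sqrt\nu)$. Hence $\sigma_r-\sqrt\kappa I$ is bounded in $\cS$, and $[\sigma_r]_1\le\Lambda/(2\sqrt\nu)$. Picard iteration in $H$ \cite[Ch.~7]{DPZ} gives a unique predictable solution of
\[
\sX_r=T_rx+Z_r+Y_r,\qquad Y_r=\int_0^rT_{r-q}\big[(\sigma_q(\sX_q)-\sqrt\kappa I)\,dW_q+b_q(\sX_q)\,dq\big]\in H .
\]
We denote it by $\sX^x$ and set $U(t,s)\varphi(x)=\E\varphi(\sX^x_{t-s})$.

\emph{Proof of (i).} Write $\cB^r=\cB[c(t-r)]$. We claim that for bounded Borel $\psi$ and $0\le\rho'<\rho\le t$,
\begin{equation}\label{ito}
\E(P_{\rho-\rho'}\psi)(\sX_{\rho'})=P_\rho\psi(x)+\int_0^{\rho'}\E(\cB^rP_{\rho-r}\psi)(\sX_r)\,dr .
\end{equation}
First let $\psi=e^{i\xi}$, and put $e_q=k_{\rho-q}(\xi)$. Then $(P_{\rho-r}\psi)(\sX_r)=\E[e^{i\xi(\tilde Z_\rho)}\mid\mathcal F_r]\,J_r$, where
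\[
J_r=\exp\Big(i\xi(T_\rho x)+i\int_0^r\langle e_q,\sigma_q\,dW_q+b_q\,dq\rangle-\frac\kappa2\int_r^\rho|e_q|^2dq\Big)
\]
and the coefficients are evaluated at $\sX_q$. By It\^o's formula, $J$ is a $(\mathcal G_r)$-martingale plus the integral of $J_r\big(i\langle e_r,b_r\rangle-\frac12\langle a(t-r)e_r,e_r\rangle\big)$. Multiplying by the $\mathcal G_0$-measurable variable $e^{i\xi(\tilde Z_\rho)}$ and taking expectations gives \eqref{ito}.

By \eqref{fomin} and its iterate, the entries of $DP_{\rho-r}\psi$ and $D^2P_{\rho-r}\psi$ are integrals of $\psi$ against finite measures. Together with Proposition \ref{smooth}, this shows that both sides of \eqref{ito} are continuous under bounded pointwise convergence of $\psi$. The monotone class theorem proves the claim.

Now let $\psi\in\cE^\alpha$ and $\eps=\rho-\rho'$. The left-hand side of \eqref{ito} equals $\E\psi\big(\sX_\rho-(Y_\rho-T_\eps Y_{\rho'})\big)$, and $\E|Y_\rho-T_\eps Y_{\rho'}|^2=O(\eps)$. The integrand on the right is $O((\rho-r)^{\alpha/2-1})$. So \eqref{ito} also holds for $\rho'=\rho$.

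Put $F=\cB[c]v+G$ and $\rho=t-s$. Apply this identity to $\psi=v(s)$ at time $\rho$, and to $\psi=F(t-q)$ at each time $q\le\rho$. Integrating in $q$ and using \eqref{mild} and Fubini's theorem, we get
\[
\E v(s,\sX_\rho)+\int_0^\rho\E F(t-q,\sX_q)\,dq=v(t,x)+\int_0^\rho\E(\cB^rv(t-r))(\sX_r)\,dr .
\]
This is (i).

\emph{Proof of (ii) and (iii).} The difference $\sX_r^{x+h}-\sX^x_r$ lies in $H$, and Gronwall's lemma gives $\E|\sX_r^{x+h}-\sX^x_r|^2\le C_0|h|^2$ for $r\le\tau_0$. This proves the first estimate in (ii). With $|\delta_k\varphi|\le|D\varphi||k|+[D\varphi]_\alpha|k|^{1+\alpha}$, it also proves (iii).

For the second estimate we adapt the coupling of \cite{W}. Put $\ell_r=1-r/\tau$ and $\sX=\sX^x$. Solve, in $H$ and on $[0,\tau]$,
\[
\Delta_r=T_rh+\int_0^r\frac{T_{r-q}}{\ell_q}\Big[\big(\sigma_q(\sX'_q)-\sigma_q(\sX_q)\big)dW_q+\big(b_q(\sX'_q)-b_q(\sX_q)\big)dq\Big],\qquad\sX'_q:=\sX_q+\ell_q\Delta_q .
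\]
The coefficients are uniformly Lipschitz in $\Delta$ and vanish at $\Delta=0$, so $\E|\Delta_r|^2\le C_0|h|^2$. The stochastic Fubini theorem and the identity $\ell_r+(r-q)/\tau=\ell_q$ show that $\ell_r\Delta_r+\tau^{-1}\int_0^rT_{r-q}\Delta_q\,dq$ equals the right-hand side above without the factor $1/\ell_q$. Thus $\sX'$ solves the equation for $\sX^{x+h}$, with $W$ replaced by $W-\int_0^\cdot\zeta_q\,dq$, where
\[
\zeta_q=\tau^{-1}\sigma_q(\sX'_q)^{-1}\Delta_q,\qquad\E\int_0^\tau|\zeta_q|^2dq\le C_0|h|^2/\tau .
\]
Moreover $\sX'_\tau=\sX_\tau$.

Let $\zeta^n$ be $\zeta$ switched off when $\int_0^\cdot|\zeta|^2$ reaches $n$. By Girsanov's theorem in $(\mathcal G_r)$, the pair $(W-\int\zeta^n,\tilde Z)$ has the original law of $(W,\tilde Z)$ under an equivalent probability $\mathbb Q_n$. By Pinsker's inequality, $\|\mathbb Q_n-\mathbb P\|_{\rm var}\le(\E\int_0^\tau|\zeta|^2)^{1/2}$. The solution started at $x+h$ and driven by this pair has under $\mathbb Q_n$ the law of $\sX^{x+h}$. By pathwise uniqueness it coincides with $\sX'$ on $\{\int_0^\tau|\zeta|^2<n\}$. Letting $n\to\infty$ gives $|\delta_hU\varphi(x)|\le C_0|h|\tau^{-1/2}\|\varphi\|_\infty$.

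The third estimate follows from the other two and Lemma \ref{lip} with $r=\tau^{1/2}$.
\end{proof}

\begin{Lemma}\label{hom}
Let $v$ be a $c$-solution on $[s,t]$ with source $0$, and let $0<\tau=t-s\le\tau_0$. Then
\[
\|v(t)\|_*\le C_0\min\big\{\tau^{-1/2}\|Dv(s)\|_\infty,\ \|v(s)\|_*\big\}.
\]
\end{Lemma}
\begin{proof}
Proposition \ref{U} gives $\|Dv(r)\|_\infty\le C_0\|Dv(s)\|_\infty$ on $[s,t]$, so it remains to bound $D^2v$.

Let $F\subset H$ be a finite dimensional subspace with orthogonal projection $\Pi$. Let $\eta_\eps$ be a standard mollifier on $F$, and put $\nabla_\eps\varphi(x)=-\int_F\varphi(x+z)\nabla\eta_\eps(z)\,dz$. Note that $|\nabla_\eps\varphi|\le[\varphi]_1$. Define the $F$-valued functions
\[
V=-\int_Fv^z\,\nabla\eta_\eps(z)\,dz,\qquad R=-\int_F\cB[c^z-c]v^z\;\nabla\eta_\eps(z)\,dz .
\]
By \eqref{shift} and Proposition \ref{U}(i),
\begin{equation}\label{V}
\nabla_\eps v(t)=V(t)=U(t,s)V(s)+\int_s^tU(t,r)R(r)\,dr .
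\end{equation}
Since $V(s,x)=\int_F\Pi T_\tau^*Dv(s,x+T_\tau z)\eta_\eps(z)\,dz$, we have
\[
\|V(s)\|_\infty\le M\|Dv(s)\|_\infty,\qquad\|DV(s)\|_\infty\le M\|D^2v(s)\|_\infty .
\]
Replacing $v^z$ by $v$ in $R$ produces an error $O(\eps^\alpha)$, with a constant that may depend on $F$ and $v$. The function $z\mapsto\cB[c^z-c]v(r,x)$ is Lipschitz with constant $M\Lambda\|v(r)\|_*$. Hence
\[
\|R(r)\|_\infty\le M\Lambda\|v(r)\|_*+O(\eps^\alpha).
\]

Now apply $\nabla_\eps$ to each component of \eqref{V}. Lemma \ref{groth}, with $\Gamma\varphi=\nabla_\eps U(t,r)\varphi(x)$, and Proposition \ref{U}(ii) give
\[
|\nabla_\eps U(t,r)\Phi|\le C_0(t-r)^{-1/2}\|\Phi\|_\infty
\]
in Hilbert--Schmidt norm, for every bounded Borel $F$-valued $\Phi$. For the initial term we also have a second bound. Rademacher's theorem on $F$, Proposition \ref{U}(iii) and Jensen's inequality give, after summing over the components,
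\[
|\nabla_\eps U(t,s)V(s)(x)|^2\le C_0\int_F\big(U(t,s)|DV(s)|^2\big)(x+z)\,\eta_\eps(z)\,dz\le C_0\|D^2v(s)\|_\infty^2 .
\]
As $\eps\to0$, $\nabla_\eps\nabla_\eps v(t)\to\Pi D^2v(t)\Pi$. Since $F$ is arbitrary,
\[
\|D^2v(t)\|_\infty\le C_0\min\big\{\tau^{-1/2}\|Dv(s)\|_\infty,\|D^2v(s)\|_\infty\big\}+C_0\Lambda\int_s^t(t-r)^{-1/2}\|v(r)\|_*\,dr ,
\]
where the integral is an upper integral. The same holds with $t$ replaced by any $t'\in(s,t]$. Therefore the finite quantities
\[
m_1=\sup_r\,(r-s)^{1/2}\|D^2v(r)\|_\infty,\qquad m_2=\sup_r\|D^2v(r)\|_\infty
\]
satisfy
\[
m_1\le C_0\|Dv(s)\|_\infty+C_0\Lambda\tau^{1/2}(m_1+\|Dv(s)\|_\infty),\qquad
m_2\le C_0\|v(s)\|_*+C_0\Lambda\tau^{1/2}(m_2+\|v(s)\|_*).
\]
It suffices to choose $\tau_0$ with $C_0\Lambda\tau_0^{1/2}\le1/2$.
\end{proof}

\begin{Lemma}\label{inhom}
Suppose that $c$ is solvable. Let $v$ be a $c$-solution on $[s,t]$ with source $G$, and let $0<\tau=t-s\le\tau_0$. Then
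\[
\|v(t)\|_*\le C_0\min\big\{\tau^{-1/2}\|Dv(s)\|_\infty,\ \|v(s)\|_*\big\}+C_0\tau^{\alpha/2}\sup_r[G(r)]_\alpha .
\]
\end{Lemma}
\begin{proof}
For $j\ge0$ put $s_j=t-2^{-j}\tau$. Let $\bar v$ and $v_j$ be solutions that vanish at time $0$, with sources $G1_{[s,t]}$ and $G1_{[s_j,s_{j+1})}$ respectively. By Proposition \ref{U}(i), $\bar v(s)=0$ and $\bar v(t)=\sum_jv_j(t)$. By Proposition \ref{U}(ii),
\[
\|Dv_j(s_{j+1})\|_\infty\le C_0(2^{-j}\tau)^{(1+\alpha)/2}\sup_r[G(r)]_\alpha .
\]
Lemma \ref{hom} on $[s_{j+1},t]$ then gives $\|v_j(t)\|_*\le C_0(2^{-j}\tau)^{\alpha/2}\sup_r[G(r)]_\alpha$. Sum over $j$, and apply Lemma \ref{hom} to $v-\bar v$.
\end{proof}

\subsection{Schauder and Zygmund estimates: evolution equations}

\begin{Proposition}\label{apriori}
There is $\delta=\delta(\alpha,\nu,M)\in(0,1]$ with the following property. Let $c$ and $c'$ satisfy Hypothesis \ref{H2} with the same $\kappa$ and $\nu$. Suppose that $c'$ is solvable, that $[c'(t)]_1\le\Lambda$ for all $t$, and that $\|c-c'\|_\infty\le\delta$. Then every $c$-solution on $[0,T]$ with source $g$ and $v(0)=f$ satisfies
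\begin{equation}\label{main}
\|v\|_{2+\alpha,T}\le C\big(\|f\|_{2+\alpha}+\|g\|_{\alpha,T}\big).
\end{equation}
Here $C=C(\alpha,\nu,M,K,\Lambda,T)$, and $K$ is the H\"older bound of $c$.
\end{Proposition}
\begin{proof}
It is enough to prove the estimate on intervals of a length $T_1\le\tau_0$ that depends only on $\alpha,\nu,M,K,\Lambda$, and then to iterate. We work on $[0,T_1]$. Put
\[
A_0=\sup_t\|v(t)\|_*,\qquad A_\alpha=\sup_t[D^2v(t)]_\alpha,\qquad N=\|f\|_{2+\alpha}+\|g\|_{\alpha,T}.
\]
The function $v$ is a $c'$-solution with source $G=g+\cB[c-c']v$. Since $[c(t)-c'(t)]_\alpha\le K+\Lambda+2$, \eqref{prod} gives
\begin{equation}\label{G}
[G(t)]_\alpha\le N+\delta A_\alpha+CA_0 .
\end{equation}

Fix $t\le T_1$ and $h\in H$ with $0<|h|\le1$. On $[0,t]$ let $w=v^{2h}-2v^h+v$, so that $w(r)=\delta^2_{T_{t-r}h}v(r)$. For $|z|\le2$ we have $\|c'^z-c'\|_\infty\le M\Lambda|z|$ and $[c'^z-c']_\alpha\le C$. By \eqref{shift}, \eqref{prod} and \eqref{G}, $w$ is a $c'$-solution whose source $G_w$ satisfies
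\[
[G_w(r)]_\alpha\le4N+4(\delta+M\Lambda|h|)A_\alpha+CA_0 .
\]
By \eqref{diff}, $\|Dw(r)\|_\infty\le C_0|h|^{1+\alpha}A_\alpha$. Also $\|w(0)\|_*\le C_0|h|^\alpha N$.

Let $m\ge1$. If $m^2|h|^2\le t$, apply Lemma \ref{inhom} on $[t-m^2|h|^2,t]$ with the first term of the minimum. Otherwise apply it on $[0,t]$ with the second term. In both cases
\[
|h|^{-\alpha}\|\delta_h^2D^2v(t)\|_\infty\le C_0\big(m^{-1}+m^\alpha\delta+m^\alpha\Lambda|h|\big)A_\alpha+Cm^\alpha(N+A_0).
\]
We use this for $|h|\le h_0$, where $h_0\le1$. For $|h|>h_0$ the left-hand side is at most $4h_0^{-\alpha}A_0$. By \eqref{diff},
\[
A_\alpha\le C_0\big(m^{-1}+m^\alpha\delta+m^\alpha\Lambda h_0\big)A_\alpha+C(m^\alpha+h_0^{-\alpha})(N+A_0).
\]
Choose $m$, then $\delta$, then $h_0$, so that the coefficient of $A_\alpha$ on the right is at most $1/2$. Since $C_0$ does not depend on $\Lambda$, neither does $\delta$. We obtain $A_\alpha\le C(N+A_0)$.

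Lemma \ref{inhom} applied to $v$, together with \eqref{G}, now gives
\[
A_0\le C_0N+CT_1^{\alpha/2}(N+A_0).
\]
Hence $A_0\le CN$ if $T_1$ is small. Finally, Proposition \ref{U}(i) gives $\|v\|_\infty\le\|f\|_\infty+T_1\|G\|_\infty\le CN$.
\end{proof}

\begin{Theorem}\label{par}
Assume Hypotheses \ref{H1} and \ref{H2}. For all $f\in\cE^{2+\alpha}$ and $g\in\cE_T^\alpha$ there is a unique $v\in\cE_T^{2+\alpha}$ such that
\[
v(t)=P_tf+\int_0^tP_{t-s}\big(\tfrac12a(s):D^2v(s)+\langle b(s),Dv(s)\rangle+g(s)\big)ds,\qquad0\le t\le T .
\]
It has the following properties.
\begin{itemize}
\item[(i)] Estimate \eqref{main} holds with $C=C(\alpha,\nu,M,K,T)$.
\item[(ii)] If $|g(s,x)|\le\bar g(s)$ with $\bar g$ Borel, then $\|v(t)\|_\infty\le\|f\|_\infty+\int_0^t\bar g(s)\,ds$.
\item[(iii)] If $a$, $b$, $g$ are continuous and $f\in C^{2+\alpha}_H(X)$, then $v\in C_H^{0,2+\alpha}([0,T]\times X)$.
\end{itemize}
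\end{Theorem}
\begin{proof}
By Theorem \ref{HS}, the operator $\mathcal K=\cB[c]\mathcal R$ is bounded on $\cE_T^\alpha$. The solutions are exactly the functions $v=P_\cdot f+\mathcal RF$ with
\[
(I-\mathcal K)F=g+\cB[c]P_\cdot f .
\]
For $s\in[0,1]$, the coefficient $sc$ satisfies Hypothesis \ref{H2} with the same constants as $c$.

Suppose first that $\sup_t[c(t)]_1<\infty$. If $I-s\mathcal K$ is invertible, then $sc$ is solvable, and Proposition \ref{apriori} applies with both coefficients equal to $sc$. Since $F=g+s\cB[c]v$, this bounds $\|(I-s\mathcal K)^{-1}\|$ independently of $s$. Starting from $s=0$, finitely many Neumann series reach $s=1$. Hence every Lipschitz coefficient satisfying Hypothesis \ref{H2} is solvable.

For general $c$, Lemma \ref{lip} gives $c'=(a',b')$ with $\|c-c'\|_\infty\le\delta$, $\kappa I+a'\ge\nu I$ and Lipschitz constant $\Lambda=\Lambda(\alpha,K,\delta)$. Proposition \ref{apriori} applies to the pair $sc$, $sc'$ for every $s\in[0,1]$. The same continuation argument shows that $I-\mathcal K$ is invertible. This proves existence, uniqueness and (i).

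For (ii), take instead $\|c-c'\|_\infty\le\eps$. Apply Proposition \ref{U}(i) for $c'$, with source $g+\cB[c-c']v$, and let $\eps\to0$.

For (iii), recall \cite[Thm.~3.12]{LR}: $P_\cdot f+\mathcal RF\in C_H^{0,2+\alpha}([0,T]\times X)$ whenever $f\in C_H^{2+\alpha}(X)$ and $F\in\cE_T^\alpha$ is continuous. The first two derivatives of such a function are weakly continuous, and here they are bounded in $H$ and $\cS$. Their pairings with $b$ and $a$ are therefore continuous. So $g+\cB[c]P_\cdot f$ lies in the closed subspace of continuous elements of $\cE_T^\alpha$, and $\mathcal K$ preserves this subspace. The Neumann series above preserve it too.
\end{proof}

In the next estimate only the sup norm of the source appears.

\begin{Corollary}\label{zyg}
In Theorem \ref{par} let $f=0$. Then, with $C=C(\alpha,\nu,M,K,T)$,
\[
\|Dv(t)\|_\infty+\sup_{h\ne0}|h|^{-1}\|\delta_h^2Dv(t)\|_\infty\le C\|g\|_\infty,\qquad0\le t\le T .
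\]
\end{Corollary}
\begin{proof}
Let $w$ have source $0$ on $[s,t]$, and put $m=\sup_r(r-s)^{1+\alpha/2}\|w(r)\|_{2+\alpha}$. Apply \eqref{main} on $[(s+r)/2,r]$ to $\chi w$, where $\chi$ is affine and increases from $0$ to $1$ on this interval. With \eqref{interp} and Theorem \ref{par}(ii), this gives $m\le C\|w(s)\|_\infty^{2/(2+\alpha)}m^{\alpha/(2+\alpha)}$. So $m\le C\|w(s)\|_\infty$.

Let $\tau_j=2^{-j}t$, and let $v_j$ have zero initial datum and source $g1_{[t-\tau_j,t-\tau_{j+1})}$. Then $v(t)=\sum_jv_j(t)$ and $\|v_j\|_\infty\le\tau_j\|g\|_\infty$. The bound just proved gives $\|v_j(t)\|_{2+\alpha}\le C\tau_j^{-\alpha/2}\|g\|_\infty$. By \eqref{interp} and \eqref{diff},
\[
\|Dv_j(t)\|_\infty\le C\tau_j^{1/2}\|g\|_\infty,\qquad\|\delta_h^2Dv_j(t)\|_\infty\le C\min\big\{\tau_j^{1/2},|h|^{1+\alpha}\tau_j^{-\alpha/2}\big\}\|g\|_\infty .
\]
Summing over $j$ completes the proof.
\end{proof}

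\subsection{Schauder and Zygmund estimates: stationary equations}

\begin{Theorem}\label{ell}
Assume Hypotheses \ref{H1} and \ref{H2}, with $c$ independent of $t$. For all $\lambda>0$ and $f\in\cE^\alpha$ there is a unique $u\in\cE^{2+\alpha}$ such that $u=R(\lambda,L)(\cB[c]u+f)$. It has the following properties.
\begin{itemize}
\item[(i)] With $C=C(\alpha,\nu,M,K)$,
\[
\lambda\|u\|_\infty\le\|f\|_\infty,\qquad\|u\|_{2+\alpha}\le C(1+\lambda^{-1})\|f\|_\alpha,\qquad\lambda\|u\|_\alpha\le C\|f\|_\alpha .
\]
\item[(ii)] $\|Du\|_\infty+\sup_{h\neq0}|h|^{-1}\|\delta_h^2Du\|_\infty\le C(1+\lambda^{-1})\|f\|_\infty$.
\item[(iii)] If $a$, $b$, $f$ are continuous, then $u\in D(L)\cap C_H^{2+\alpha}(X)$ and $\lambda u-Lu-\cB[c]u=f$.
\end{itemize}
\end{Theorem}
\begin{proof}
Let $u$ be a solution. By the semigroup law, $e^{\lambda t}u$ is a $c$-solution with source $e^{\lambda t}f$. Theorem \ref{par}(ii) gives $\lambda\|u\|_\infty\le\|f\|_\infty$.

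The function $te^{\lambda t}u$ vanishes at $t=0$ and has source $e^{\lambda t}(tf+u)$. Estimate \eqref{main} with $T=1$ gives $\|u\|_{2+\alpha}\le C(\|f\|_\alpha+\|u\|_\alpha)$, with $C$ independent of $\lambda$. The second estimate in (i) follows by \eqref{interp}. Corollary \ref{zyg}, applied to the same function, gives (ii).

For $\lambda\le1$, the third estimate in (i) follows from the second. For $\lambda\ge1$, take $c'$ as in the proof of Theorem \ref{par} and put $G=f+\cB[c-c']u$. Then $[u]_\alpha+[G]_\alpha\le C\|f\|_\alpha$. Proposition \ref{U}, applied to $e^{\lambda t}u$ on $[0,\tau_0]$, gives
\[
[u]_\alpha\le C_0e^{-\lambda\tau_0}[u]_\alpha+C_0\lambda^{-1}[G]_\alpha\le C\lambda^{-1}\|f\|_\alpha .
\]

These estimates hold for $sc$ uniformly in $s\in[0,1]$. By Theorem \ref{HS} and continuation in $s$, the operator $I-\cB[c]R(\lambda,L)$ is invertible on $\cE^\alpha$. This gives existence and uniqueness. Finally, $R(\lambda,L)$ maps $C_H^\alpha(X)$ into $C_H^{2+\alpha}(X)$ \cite[Thm.~3.8]{LR}, so (iii) follows as in Theorem \ref{par}.
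\end{proof}

\section{Examples in finite dimension}\label{s4}

\subsection{Strictly elliptic operators}

Let $X=H=\R^N$. Let $\mathsf a\ge\nu I$ be a bounded field of symmetric matrices, and let $b$ be a bounded vector field. Assume that $[(\mathsf a,b)]_\alpha\le K$, with the Frobenius norm on matrices. Apply Theorem \ref{ell} with $L=\frac\nu2\Delta$, $\kappa=\nu$ and $a=\mathsf a-\nu I$. The bounded solution of $\lambda u-\frac12\mathsf a:D^2u-\langle b,Du\rangle=f$ then satisfies
\[
\|u\|_{2+\alpha}\le C(\alpha,\nu,K)(1+\lambda^{-1})\|f\|_\alpha .
\]
The constant depends neither on $N$ nor on upper bounds for $\mathsf a$ and $b$. Theorem \ref{par} gives the parabolic counterpart.

\subsection{Optimality of the Hilbert--Schmidt condition}

\begin{Proposition}\label{sharp}
Let $2<p\le\infty$. There are smooth coefficients $a_N$ on $\R^{1+N}$ and complex valued data $f_N$ with the following properties.
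\begin{itemize}
\item[(i)] The sup norm and the Lipschitz constant of $a_N$, measured in the Schatten $p$-norm, tend to $0$. Moreover $\sup_N\|f_N\|_{2+\alpha}<\infty$.
\item[(ii)] The solutions $v_N$ of $v_t=\frac12(I+a_N):D^2v$, $v(0)=f_N$, have no common modulus of continuity in $x$ on $[0,1]\times\R^{1+N}$.
\end{itemize}
\end{Proposition}
\begin{proof}
Write $x=(y,x_1,\dots,x_N)$, and let $\Pi$ be the projection onto the last $N$ coordinates. Fix $q\in(2,p)$ and put
\[
\eta=N^{-1/q},\qquad a_N=\eta\sin(y)\,\Pi,\qquad\phi=N^{-1/2}\sum_{k=1}^N\cos x_k,\qquad f_N=e^{i\phi}.
\]
The Schatten $p$-norm of $\eta\Pi$ is $N^{1/p-1/q}\to0$. Also $|D\phi|$, $|D^2\phi|$ and $[D^2\phi]_1$ are at most $1$. This proves (i).

By Proposition \ref{U}, $v_N(t,y,0)=\E e^{i\phi(\sX_t)}$. Given the Brownian motion $W^0$ that drives the first coordinate, the other coordinates of $\sX_t$ are independent centered Gaussian variables with variance
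\[
V=\int_0^t\big(1+\eta\sin(y+W^0_r)\big)dr\le2t .
\]
So $\phi(\sX_t)$ has conditional mean $\sqrt Ne^{-V/2}$ and conditional variance at most $2t$. Furthermore, $\E|V-t(1+\eta\sin y)|\le\eta t^{3/2}$. Put $A=\eta\sqrt N$, which tends to $\infty$, and $\Theta(y)=\sqrt Ne^{-t(1+\eta\sin y)/2}$. Then
\[
|v_N(t,y,0)-e^{i\Theta(y)}|\le\sqrt{2t}+At^{3/2}.
\]
Choose $t=t_N=A^{-5/6}$. The right-hand side tends to $0$, while $-\Theta'\ge A^{1/6}/8$ on $[0,1]$ for large $N$. Hence there are $y_N\to0$ with $\Theta(y_N)=\Theta(0)-\pi$. For these points, $|v_N(t_N,y_N,0)-v_N(t_N,0,0)|\to2$.
\end{proof}

\section{Examples in infinite dimension}\label{s5}

\subsection{The Gross Laplacian and Ornstein--Uhlenbeck operators}

Let $H$ be the Cameron--Martin space of a centered Gaussian measure on $X$. The value $\kappa=1$ is admissible for the Gross Laplacian $\frac12\mathrm{Tr}\,D^2$. The value $\kappa=2$ is admissible for the classical Ornstein--Uhlenbeck operator. It is also admissible for the nonlocal operator of \cite[\S5.2]{LR}, where $H=X=L^2(0,1)$ and $T_t$ is the Dirichlet heat semigroup. In these three cases the condition $\kappa I+a\ge\nu I$ says exactly that the full diffusion matrix is strictly elliptic along $H$.

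For instance, let $(e_k)$ be an orthonormal basis of $H$, and let $\xi_k\in X^*$ satisfy $|k_0(\xi_k)|\le1$. If $\phi\ge1$ is any bounded $\alpha$-H\"older function on $\R$, Theorems \ref{par} and \ref{ell} apply to
\[
a(x)=\sum_{k\ge1}k^{-1}\phi(\xi_k(x))\,e_k\otimes e_k .
\]
This coefficient is nowhere of trace class, and it may be arbitrarily large. When $H\ne X$, it need not be H\"older continuous in the norm of $X$.

\subsection{Fractional powers}

In the setting of Theorem \ref{ell}, let $R_\rho f$ be the solution with $\lambda=\rho$. For $s\in(0,1)$ and $\lambda>0$, we define the solution of $\lambda u+(-L-\cB[c])^su=f$ by Kato's formula \cite{Ka}:
\[
u=\int_0^\infty w(\rho)R_\rho f\,d\rho,\qquad w(\rho)=\frac{\sin s\pi}\pi\,\frac{\rho^s}{\lambda^2+2\lambda\rho^s\cos s\pi+\rho^{2s}} .
\]
The next result extends to variable coefficients the estimate of \cite[\S5.3]{LR} for powers of the Gross Laplacian with H\"older data.

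\begin{Corollary}
Let $a$ and $b$ be continuous, let $f\in C_H^\alpha(X)$, and put $\gamma=\alpha+2s$. Then $u\in C_H^\gamma(X)$ if $\gamma\notin\{1,2\}$, and $u\in Z_H^\gamma(X)$ otherwise. Its norm is at most $C(\alpha,\nu,M,K,s,\lambda)\|f\|_\alpha$.
\end{Corollary}
\begin{proof}
Let $\|f\|_\alpha\le1$. We have $w(\rho)\le C\min\{\rho^s,\rho^{-s}\}$. By Theorem \ref{ell}, the integral over $(0,1)$ converges in $C_H^{2+\alpha}(X)$. For $\rho\ge1$, Theorem \ref{ell}(i) and interpolation give
\[
\|R_\rho f\|_{C_H^{\gamma'}(X)}\le C\rho^{-1+(\gamma'-\alpha)/2},\qquad\alpha\le\gamma'\le2+\alpha .
\]
These are operator norms, so it suffices to interpolate on affine subspaces of dimension at most three.

Let $n$ be the integer with $n<\gamma\le n+1$. Taking $\gamma'=\max\{n,\alpha\}$ shows that $u\in C_H^n(X)$. Taking $\gamma'=\gamma\pm\eps$ with $\eps$ small gives, in operator norm,
\[
w(\rho)\|\delta_h^2D^nR_\rho f\|_\infty\le C|h|^{\gamma-n}\rho^{-1}\min\big\{(\rho|h|^2)^{\eps/2},(\rho|h|^2)^{-\eps/2}\big\}.
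\]
Integration in $\rho$ yields $\|\delta_h^2D^nu\|_\infty\le C|h|^{\gamma-n}$. For $\gamma=n+1$ this is the Zygmund condition. For $\gamma<n+1$ it is equivalent to the H\"older condition, since $D^nu$ is bounded.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} A. Araujo, E. Gin\'e, \emph{The Central Limit Theorem for Real and Banach Valued Random Variables}, Wiley, 1980.
\bibitem{ABGP} S. Athreya, R. Bass, M. Gordina, E. Perkins, Infinite dimensional stochastic differential equations of Ornstein--Uhlenbeck type, Stochastic Process. Appl. 116 (2006), 381--406.
\bibitem{ABP} S. Athreya, R. Bass, E. Perkins, H\"older norm estimates for elliptic operators on finite and infinite-dimensional spaces, Trans. Amer. Math. Soc. 357 (2005), 5001--5029.
\bibitem{ALM} D. Azagra, E. Le Gruyer, C. Mudarra, Kirszbraun's theorem via an explicit formula, Canad. Math. Bull. 64 (2021).
\bibitem{BL} Y. Benyamini, J. Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis}, Vol. 1, AMS, 2000.
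\bibitem{BF1} D. Bignamini, S. Ferrari, Schauder regularity results in separable Hilbert spaces, arXiv:2205.14388.
\bibitem{BF2} D. Bignamini, S. Ferrari, Schauder estimates for stationary and evolution equations associated to stochastic reaction-diffusion equations driven by colored noise, arXiv:2207.13042.
\bibitem{Bo} V. Bogachev, \emph{Gaussian Measures}, AMS, 1998.
\bibitem{Br} A. Brandt, Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle, Israel J. Math. 7 (1969).
\bibitem{BvN} Z. Brze\'zniak, J. van Neerven, Stochastic convolution in separable Banach spaces and the stochastic linear Cauchy problem, Studia Math. 143 (2000).
\bibitem{CDP} P. Cannarsa, G. Da Prato, Infinite-dimensional elliptic equations with H\"older-continuous coefficients, Adv. Differential Equations 1 (1996).
\bibitem{CL} S. Cerrai, A. Lunardi, Smoothing effects and maximal H\"older regularity for non-autonomous Kolmogorov equations in infinite dimension, arXiv:2111.05421.
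\bibitem{DP} G. Da Prato, Optimal regularity results in spaces of H\"older continuous functions for some infinite dimensional Ornstein--Uhlenbeck semigroup, Rend. Lincei Mat. Appl. 21 (2010), 15--31.
\bibitem{DPZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge Univ. Press, 2014.
\bibitem{DF} P. De Fazio, On smoothing in non autonomous Ornstein--Uhlenbeck equations in infinite dimensions, arXiv:2212.05559.
\bibitem{Han} Y. Han, Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full H\"older regime, arXiv:2611.07310.
\bibitem{Ka} T. Kato, Note on fractional powers of linear operators, Proc. Japan Acad. 36 (1960).
\bibitem{KP} N. Krylov, E. Priola, Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations, Arch. Ration. Mech. Anal. 225 (2017).
\bibitem{KS} A. Kulik, M. Scheutzow, Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach, Ann. Probab. 48 (2020).
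\bibitem{LR} A. Lunardi, M. R\"ockner, Schauder theorems for a class of (pseudo-)differential operators on finite- and infinite-dimensional state spaces, J. London Math. Soc. 104 (2021), 492--540. Numbering follows arXiv:1907.06237.
\bibitem{Pi} G. Pisier, Grothendieck's theorem, past and present, Bull. Amer. Math. Soc. 49 (2012).
\bibitem{PW} E. Priola, F.-Y. Wang, Gradient estimates for diffusion semigroups with singular coefficients, J. Funct. Anal. 236 (2006).
\bibitem{PZ} E. Priola, L. Zambotti, New optimal regularity results for infinite-dimensional elliptic equations, Boll. Unione Mat. Ital. (8) 3-B (2000).
\bibitem{SS} B. Schmuland, W. Sun, On the equation $\mu_{t+s}=\mu_s*T_s\mu_t$, Statist. Probab. Lett. 52 (2001).
\bibitem{W} F.-Y. Wang, Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds, Ann. Probab. 39 (2011).
\bibitem{Z} L. Zambotti, An analytic approach to existence and uniqueness for martingale problems in infinite dimensions, Probab. Theory Related Fields 118 (2000).
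\end{thebibliography}

\end{document}
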